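# The spectral action of automorphisms of elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi, Ovrut, Pantev and Waldram studied the Fourier–Mukai conjugate of an involution, acting on line bundles, for a four-dimensional family of rational elliptic surfaces. We determine this conjugate as a functor, for every fibration-preserving automorphism of every relatively minimal flat elliptic fibration with a section. The dimension and the singular fibres are arbitrary. We also decide exactly which vector bundles it sends to sheaves, and which to vector bundles. On a surface the functor is an explicit product of a standard autoequivalence and spherical twists, and the McKay correspondence turns it into an affine transformation.

## 1. Introduction

We work over $\mathbb C$. An *elliptic fibration* is a flat morphism $\pi:X\to S$ of smooth connected projective varieties with connected one-dimensional fibres, a section $e$, and $\omega_{X/S}\cong\pi^*\lambda$ for a line bundle $\lambda$ on $S$. This includes all relatively minimal elliptic surfaces with a section, and all flat elliptic Calabi–Yau manifolds with a section. Fibres may be reducible and non-reduced. We identify sections with their images.

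The Poincaré sheaf on $X\times_SX$ is
$$P=I_\Delta^\vee\otimes p_1^*\mathcal O(-e)\otimes p_2^*\mathcal O(-e)\otimes\lambda^{-1}.$$
It defines an autoequivalence $\Phi$ of $D^b(X)$. Let $g$ be an automorphism of $X$ covering an automorphism of $S$. The introduction of [DOPW] poses the problem of computing the *spectral action*
$$T_g=\Phi^{-1}\circ g^*\circ\Phi .$$

### Previous results

The main theorem of [DOPW], Theorem 7.1, concerns an involution $\tau$ of certain rational elliptic surfaces with two $I_2$ fibres. Let $o_1,o_2$ be the fibre components missing $e$. For a line bundle $L$, that theorem states:

- (i) $T_\tau L$ lies in degrees $0,1$, with $\mathcal H^0$ invertible and $\mathcal H^1$ supported on $o_1\cup o_2$;
- (ii) a formula for $c_1(T_\tau L)$;
- (iii) $T_\tau L$ is a line bundle when $L$ lies in a certain sublattice orthogonal to $o_1,o_2$.

Proposition 7.7 there treats spectral curves disjoint from the $o_i$, and [DOPW2] passes to fibre products of these surfaces.

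For smooth fibres the answer is Mukai's exchange of translations and tensor products [Mu]. For integral fibres, the group of relative Fourier–Mukai transforms is described in [LST]. For surfaces of non-zero Kodaira dimension whose reducible fibres have type $I_n$, Uehara [Ue] found generators of the autoequivalence group, and Arai [Ar] described the subgroup generated by twists. In that setting $T_g$ is therefore some word in spherical twists and standard autoequivalences, but these theorems do not specify the word. Spectral covers on threefolds with fibral divisors are studied in [AGK]. To my knowledge, no general formula for $T_g$ was known in the presence of reducible fibres.

### New results

Put $\zeta=g^{-1}(e)$, $\eta=g(e)$ and
$$\Lambda=\mathcal O_X(e-\zeta)\otimes\pi^*\big(\lambda\otimes\zeta^*\mathcal O_X(e)\big).$$
Let $\rho:X\to W$ be the contraction to the Weierstrass model. For a reducible fibre $X_s$, let $Z_s\subset X_s$ be the one-dimensional scheme-theoretic fibre of $\rho$. Its components are the components of $X_s$ that miss $e$.

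Put $U=X\setminus\bigcup Z_s$, and let $X^\circ\subset U$ be the open subset where $\pi$ is smooth. We regard both as open subsets of $W$ too. If $t_\zeta$ denotes translation by $\zeta$, then $\alpha=g\circ t_\zeta$ is a regular automorphism of $W$ (§2.1).

Let $\mathrm{Per}={}^0\mathrm{Per}(X/W)$ be Bridgeland's category of perverse coherent sheaves. Choose a local projective generator $N$ of it, that is, one of Van den Bergh's tilting bundles (§2.3). Put $\mathcal A=\rho_*\mathcal End\,N$.

**Theorem A (the functor, in any dimension).**

1. $T_g$ preserves $\mathrm{Per}$. Up to isomorphism, it is the only autoequivalence that preserves $\mathrm{Per}$ and satisfies, functorially in $E\in D^b(X)$,
$$T_g(E)|_U\cong\Lambda\otimes\alpha^*(E|_U).$$
2. Let $M_g$ be the reflexive sheaf on $W$ extending $\Lambda\otimes\alpha^*(N|_U)$, and let $N_g=(\rho^*(M_g^\vee))^\vee$. Then $N_g$ is a vector bundle, $\rho_*\mathcal End\,N_g=\alpha^*\mathcal A$, and functorially in $E$,
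$$T_g(E)\cong\rho^{-1}\alpha^*R\rho_*(N^\vee\otimes E)\otimes^L_{\rho^{-1}\alpha^*\mathcal A}N_g. \tag{1}$$
3. For every vector bundle $V$ on $W$, we have $T_g(\rho^*V)\cong\Lambda\otimes\rho^*\alpha^*V$.

Let $\Sigma\subset S$ be the set of points over which $\eta$ and $e$ meet different fibre components. For a vector bundle $V$ on $X$, consider the conditions

- **(I)** $H^1(Z_s,V)=0$ for all $s\in\Sigma$;
- **(II)** $H^1(Z_s,V^\vee(-\eta))=0$ for all $s\in\Sigma$.

On a surface, a *positive root* of $Z_s$ is an effective divisor $\beta$ supported on $Z_s$ with $\beta^2=-2$.

**Theorem B (bundles of any rank, in any dimension).** The complex $T_gV$ has cohomology only in degrees $0,1$, and it is a vector bundle on $U$. Moreover:

1. $T_gV$ is a sheaf if and only if (I) holds.
2. $T_gV$ is a vector bundle if and only if (I) and (II) hold.
3. On a surface, $\mathcal H^0(T_gV)$ is locally free if (II) holds, and has non-zero torsion otherwise.
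4. For a line bundle $L$ on a surface, (I) means $L\cdot\beta\ge-1$ and (II) means $(L+\eta)\cdot\beta\le1$, for all positive roots $\beta$ of all $Z_s$ with $s\in\Sigma$.

Now let $X$ be a surface. Then $W$ has ADE singularities. The automorphism $\alpha$ lifts to the minimal resolution $X$, and to the canonical smooth orbifold $\mathfrak W$ with coarse space $W$. Let $\Lambda_{\mathfrak W}$ be the unique line bundle on $\mathfrak W$ extending $\Lambda|_U$.

Suppose $\zeta$ meets $Z_s$. Write $C_1,\dots,C_n$ for the components of $Z_s$, with $\zeta$ meeting $C_j$. Let $\Theta_i$ be the spherical twist along $\mathcal O_{C_i}(-1)$, and let $s_i$ be the reflection in $C_i$. Let $w_0$ and $w_J$ be the longest elements of the Weyl groups $\langle s_1,\dots,s_n\rangle$ and $\langle s_i:i\ne j\rangle$. Define
$$\Theta_{(s)}=\Theta_{i_1}\cdots\Theta_{i_l},\qquad\text{where } w_0w_J=s_{i_1}\cdots s_{i_l}\text{ is a reduced word.}$$

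**Theorem C (surfaces, all Kodaira types).**

1. The McKay equivalence $D^b(X)\simeq D^b(\mathfrak W)$ taking $\mathrm{Per}$ to $\operatorname{Coh}\mathfrak W$ identifies $T_g$ with $\Lambda_{\mathfrak W}\otimes\alpha^*(-)$.
2. Let $\Theta$ be the product of the commuting functors $\Theta_{(s)}$, over all $s$ such that $\zeta$ meets $Z_s$. Then
$$T_g\cong\Lambda\otimes\Theta^{-1}\big(\alpha^*(-)\big).$$

Thus the affine behaviour that [DOPW] found away from the $o_i$ holds everywhere on the orbifold. For their surfaces we obtain all the cohomology sheaves.

**Corollary D.** In the setting of [DOPW, Theorem 7.1], $\Lambda=\mathcal O(e-\zeta+f)$, where $f$ is the fibre class. For any line bundle $L$, put $d_i=\alpha^*L\cdot o_i$. Then there is an exact sequence
$$0\to\bigoplus_{d_i>0}\mathcal O_{o_i}(-2)^{\oplus d_i}\to\mathcal H^0(T_\tau L)\to\Lambda\otimes\alpha^*L\Big(-\sum_{d_i<0}o_i\Big)\to0,$$
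and
$$\mathcal H^1(T_\tau L)\cong\bigoplus_{d_i<0}\mathcal O_{o_i}(-1)^{\oplus(-d_i-1)}.$$
In particular, $T_\tau L$ is a line bundle exactly when $d_1,d_2\in\{-1,0\}$.

This also corrects statement (i) above. The sheaf $\mathcal H^0$ is not invertible when some $d_i>0$, for example when $L=\mathcal O(\zeta)$. The proof in [DOPW] is written out only for non-positive multiples of a section, where this does not occur.

The main step is to show that $\Phi$ takes finite-length perverse sheaves onto a category whose definition does not involve the section. For surfaces, the link between semistable fibre sheaves and perverse sheaves is due to Yoshioka [Yo]. The word $w_0w_J$ is suggested by the standard formula for length-zero elements of an extended affine braid group [Ma].

## 2. Preliminaries

All autoequivalences are exact and $\mathbb C$-linear.

### 2.1. Fibres and the Weierstrass model

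By [Ko, Proposition 7.6], $R^1\pi_*\omega_X\cong\omega_S$. So $\pi_*\mathcal O_X=\mathcal O_S$ and $R^1\pi_*\mathcal O_X=\lambda^{-1}$ are locally free, and they commute with base change. Every fibre $F$ is therefore a Gorenstein curve with $\omega_F\cong\mathcal O_F$ and $h^0(\mathcal O_F)=h^1(\mathcal O_F)=1$. Serre duality reads $H^1(G)^\vee=\operatorname{Hom}(G,\mathcal O_F)$. In particular,
$$\text{a non-zero subsheaf of }\mathcal O_F^{\oplus r}\text{ has non-zero }H^1. \tag{2}$$

Sections lie in the smooth locus of $\pi$ and have normal bundle $\lambda^{-1}$. Duality gives $H^1(\mathcal O_F(ne))=0$ for $n\ge1$. The usual Riemann–Roch construction then presents $W=\operatorname{Proj}_S\bigoplus_n\pi_*\mathcal O(ne)$ as
$$y^2=x^3+ax+b,\qquad a\in H^0(\lambda^4),\quad b\in H^0(\lambda^6).$$
The same vanishing and the Leray spectral sequence give $R\rho_*\mathcal O_X=\mathcal O_W$.

The variety $W$ is normal and Gorenstein. The map $\rho$ is crepant, because both relative dualizing sheaves are pulled back from $\lambda$. Hence $\rho$ is an isomorphism exactly over the smooth locus of $W$, which is $U$. The open set $X^\circ$ is the smooth locus of $W\to S$. It has irreducible fibres, and its complement in $W$ has codimension at least two.

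On a smooth fibre, $a$ and $b$ are determined by the curve and a non-zero differential, independently of the origin. So they are invariant under the action of $g$ on $\lambda=\pi_*\omega_{X/S}$, and $g$ induces an automorphism $\alpha$ of $W$. On smooth fibres $\alpha$ preserves origins and acts on differentials as $g$ does. Thus $\alpha=g\circ t_\zeta$.

### 2.2. The Fourier–Mukai transform

For a projective Gorenstein fibration in curves of genus one with trivial dualizing sheaf, the kernel $I_\Delta$ defines an autoequivalence [HLS, Proposition 2.16]. Non-reduced fibres are allowed there.

The scheme $X\times_SX$ is Gorenstein, and $\Delta$ is Cohen–Macaulay of codimension one in it. So $I_\Delta$ is maximal Cohen–Macaulay, and its derived dual is the maximal Cohen–Macaulay sheaf $I_\Delta^\vee$. By the formula for adjoint kernels, $\Phi$ is an equivalence, and $\Psi=\Phi^{-1}$ has kernel $P^\vee\otimes\lambda[1]$. The ideal sequence of $\Delta$ gives
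$$\Psi(G)\cong\operatorname{Cone}\big(\pi^*R\pi_*G(e)\to G(e)\big)\otimes\mathcal O(e)\otimes\pi^*\lambda^2. \tag{3}$$

The dual of the ideal sequence exhibits $I_\Delta^\vee$ as an extension of a line bundle on $\Delta$ by $\mathcal O$. So $I_\Delta^\vee$ is flat over both factors. For $y\in F$, its restriction $J_y$ to $\{y\}\times F$ is therefore pure of dimension one, and
$$0\to\mathcal O_F\to J_y\to\mathcal O_y\to0,\qquad\Phi(\mathcal O_y)\cong J_y(-e). \tag{4}$$

### 2.3. Perverse sheaves

The category $\mathrm{Per}$ is the heart of a bounded t-structure [Br]. It consists of the complexes $E$ with cohomology in degrees $-1,0$ such that

- $R^1\rho_*\mathcal H^0E=0$ and $\rho_*\mathcal H^{-1}E=0$;
- $\operatorname{Hom}(K,\mathcal H^{-1}E)=0$ for every coherent sheaf $K$ with $R\rho_*K=0$.

Since $R\rho_*\mathcal O_X=\mathcal O_W$ and the fibres of $\rho$ have dimension at most one, the following results of Van den Bergh apply [VdB, §§3.2–3.5].

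**(V1)** The *local projectives* of $\mathrm{Per}$, meaning the objects that are projective locally over $W$, are the vector bundles $N$ with $R^1\rho_*N=0$ and $\rho^*\rho_*N^\vee\to N^\vee$ surjective. For such $N$ and any $E\in\mathrm{Per}$, the complex $R\rho_*(N^\vee\otimes E)$ is a sheaf.

**(V2)** Local projective generators exist. For any such generator $N$, with $\mathcal A=\rho_*\mathcal End\,N$, the functor $R\rho_*(N^\vee\otimes-)$ is an equivalence $D^b(X)\to D^b(\operatorname{Coh}\mathcal A)$. It takes $\mathrm{Per}$ to $\operatorname{Coh}\mathcal A$, and its inverse is $\rho^{-1}(-)\otimes^L_{\rho^{-1}\mathcal A}N$.

**(V3)** Each $Z=Z_s$ is Cohen–Macaulay, with $H^0(\mathcal O_Z)=\mathbb C$ and $H^1(\mathcal O_Z)=0$. Its reduced components $C_i$ are smooth rational curves. The simple objects of $\mathrm{Per}$ are the $\mathcal O_x$ for $x\in U$, together with $\omega_Z[1]$ and the $\mathcal O_{C_i}(-1)$ for each $Z$.

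Let $\mathrm{Per}_{\rm fl}$ be the category of finite-length objects of $\mathrm{Per}$. These are the objects whose support has finite image in $W$. For a sheaf with such support, $R^i\rho_*$ vanishes exactly when $H^i$ does. A complex with such support is unchanged, up to isomorphism, by tensoring with $\mathcal O(e)$ or $\pi^*\lambda$, since these bundles come from $W$.

## 3. Semistable sheaves on fibres

Let $\mathcal S$ be the category of coherent sheaves $G$, supported on finitely many fibres of $\pi$, such that $\chi(G)=0$ and $\chi(G')\le0$ for every subsheaf $G'$. These are the semistable fibre sheaves of slope zero, for any polarization. They form a finite-length abelian subcategory of $\operatorname{Coh}X$, closed under extensions. Each simple object is a sheaf on a single scheme-theoretic fibre. Clearly $g^*\mathcal S=\mathcal S$.

**Lemma 1.** Let $M$ be a line bundle on a fibre $F$, of degree zero on every component. Every non-zero proper subsheaf of $M$ has $\chi<0$, and every proper subsheaf of $J_y\otimes M$ has $\chi\le0$. In particular, $M$ is a simple object of $\mathcal S$, and $\Phi(\mathcal O_y)\in\mathcal S$.

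*Proof.* Tensoring with $M$ preserves Euler characteristics, so we may assume $M=\mathcal O_F$. A non-zero proper ideal has $h^0=0$, and $h^1>0$ by (2).

Let $0\ne G\subsetneq J_y$. By purity, $I=G\cap\mathcal O_F$ is non-zero. If $I=\mathcal O_F$, then $G=\mathcal O_F$. Otherwise $\chi(G)\le\chi(I)+1\le0$. Finally, $J_y(-e)$ is a proper subsheaf of $J_y$ with $\chi=0$. ∎

**Proposition 2.** The functor $\Psi$ restricts to an equivalence $\mathcal S\to\mathrm{Per}_{\rm fl}$. If $G\in\mathcal S$ is a sheaf on a fibre $F$, of rank $r$ at the point $e\cap F$, then
$$\Psi(G)\cong\big[\mathcal O_F^{\oplus r}\xrightarrow{\ \rm ev\ }G(e)\big]\quad\text{in degrees }-1,0. \tag{5}$$

*Proof.* **Step 1: formula (5).** The sheaf $G$ is pure, so it is locally free near the smooth point $e\cap F$. Hence $\chi(G(e))=r$. Quotients of $G$ have $\chi\ge0$, so Lemma 1 gives $\operatorname{Hom}(G,\mathcal O_F(-e))=0$. By duality $H^1(G(e))=0$, and so $h^0(G(e))=r$.

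Let $I$ be the image of the evaluation map. Then $h^0(I)=r$. Write $I=\mathcal O_F^{\oplus m}\oplus I'$ with $m$ maximal. Since $I'$ is globally generated, a non-zero map $I'\to\mathcal O_F$ would be non-zero on global sections, and hence split surjective. So there is no such map, and $H^1(I')=0$. Taking ranks at $e\cap F$ and using $I'(-e)\subset G$, we get
$$r-m=\chi(I')=\chi(I'(-e))+\operatorname{rk}I'\le\operatorname{rk}I'.$$
Thus $I$ has rank $r$, and $\rm ev$ is generically an isomorphism on the component that meets $e$. The supports of its kernel and cokernel therefore have finite image in $W$. Now (5) follows from (3).

**Step 2: $\Psi(\mathcal S)\subset\mathrm{Per}_{\rm fl}$.** We have $H^0(\ker{\rm ev})=0$ by construction. We have $H^1(\operatorname{coker}{\rm ev})=0$ because $H^1(G(e))=0$. If $R\rho_*K=0$, then the image of any map $K\to\ker{\rm ev}$ has vanishing $R^1\rho_*$, and hence vanishing $H^1$. By (2), this image is zero. So $\Psi(G)\in\mathrm{Per}_{\rm fl}$. The inclusion for all of $\mathcal S$ follows by taking extensions.

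**Step 3: essential surjectivity.** The functor $\Psi:\mathcal S\to\mathrm{Per}_{\rm fl}$ is exact, and it is the restriction of a triangulated equivalence. So its essential image is closed under cokernels and extensions. It suffices to find the simple objects of (V3) in this image.

By Lemma 1, the image contains $\mathcal O_x$ for every $x\in X$. Next, let $K$ be a sheaf on $Z=Z_s$ with $H^*(K)=0$. Its subsheaves have no sections, so $K\in\mathcal S$. Formula (3) gives $\Psi K\cong K$. This applies in particular to $\mathcal O_{C_i}(-1)$.

Finally, take $x\in Z$. Its ideal $I_x\subset\mathcal O_Z$ has no cohomology. By duality, neither does $K=\mathcal Hom(I_x,\omega_Z)$. Dualizing the ideal sequence gives
$$0\to\omega_Z\to K\to\mathcal O_x\to0.$$
So $\omega_Z[1]$ is the cokernel of $K\to\mathcal O_x$ in $\mathrm{Per}$, and it too lies in the image. ∎

Since $g^*\mathcal S=\mathcal S$, we conclude that
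$$T_g(\mathrm{Per}_{\rm fl})=\mathrm{Per}_{\rm fl}. \tag{6}$$

## 4. Proof of Theorem A

Let $\iota:X^\circ\to X$ be the inclusion.

**Lemma 3.** If $N_1,N_2$ are local projectives, then $\rho_*(N_1^\vee\otimes N_2)$ is reflexive. Consequently $\iota^*$ is fully faithful on local projectives.

*Proof.* By (V1), both $R\rho_*(N_1^\vee\otimes N_2)$ and $R\rho_*(N_2^\vee\otimes N_1)$ are sheaves. Since $\rho$ is crepant, $\rho^!\mathcal O_W=\mathcal O_X$. Grothendieck duality then shows that each of these sheaves is the dual of the other. Sections of a reflexive sheaf on the normal variety $W$ extend uniquely from $X^\circ$. ∎

**Lemma 4.** Let $R$ be an autoequivalence of $D^b(X)$ with $R(\mathrm{Per}_{\rm fl})=\mathrm{Per}_{\rm fl}$. Then $R$ preserves $\mathrm{Per}$, the local projectives and the local projective generators. If moreover $\iota^*R\cong\iota^*$, then $R\cong\mathrm{id}$.

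*Proof.* Use (V2) to regard an object $E$ as a complex of $\mathcal A$-modules. Consider its minimal projective resolutions over the completions of $\mathcal A$ at closed points of $W$. With $Q$ ranging over the non-zero objects of $\mathrm{Per}_{\rm fl}$, they show:

- $E$ lies in perverse degrees $\le0$ if and only if $\operatorname{Hom}(E,Q[i])=0$ for all $Q$ and all $i<0$;
- $E$ is a local projective if and only if $\operatorname{Hom}(E,Q[i])=0$ for all $Q$ and all $i\ne0$;
- a local projective $E$ is a local generator if and only if $\operatorname{Hom}(E,Q)\ne0$ for all $Q$.

Both $R$ and $R^{-1}$ preserve these conditions. This proves the first assertion.

Suppose $\iota^*R\cong\iota^*$. By Lemma 3, $R$ is isomorphic to the identity on the full subcategory of local projectives. For $H$ ample on $W$, this subcategory contains the objects $N\otimes\rho^*H^n$, which correspond to the modules $\mathcal A\otimes H^n$. These modules form an ample sequence in $\operatorname{Coh}\mathcal A$, by Serre's theorems and because $\mathcal A$ is torsion-free.

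A theorem of Bondal and Orlov [Hu, Proposition 4.23] says that an autoequivalence which is isomorphic to the identity on the full subcategory formed by an ample sequence is isomorphic to the identity. ∎

**Lemma 5.** There is an isomorphism of functors $\iota^*T_g\cong\Lambda\otimes\alpha^*\iota^*(-)$. Also $T_g\mathcal O_X\cong\Lambda$.

*Proof.* The sheaf $P$ is invertible wherever one of the two coordinates is a smooth point of $\pi$. Directly from its definition,
$$P|_{e\times_SX}\cong\mathcal O_X,\qquad P|_{\zeta\times_SX}\cong\Lambda^{-1}. \tag{7}$$
So $\Psi(e_*\lambda^{-1}[-1])\cong\mathcal O_X$, and $T_g\mathcal O_X\cong\Psi(\zeta_*\lambda^{-1}[-1])\cong\Lambda$.

On $Y=X\times_SX^\circ$, consider the automorphism $h=g\times\alpha$ and the line bundle $M=h^*P\otimes P^{-1}$. On the fibre $F\times\{x\}$ of $p_2$, it restricts to
$$g^*\mathcal O(\alpha(x)-e)\otimes\mathcal O_F(e-x).$$
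This bundle has degree zero on every component of $F$. If $F$ is smooth it is trivial, because $g^{-1}\alpha=t_\zeta$. By semicontinuity it has a non-zero section for every $x\in X^\circ$. By Lemma 1, that section is a non-zero map between simple objects of $\mathcal S$, so it is an isomorphism.

Thus $M$ is trivial on all fibres of $p_2$. By Grauert's theorem it is pulled back from $X^\circ$. The map $h$ takes $\zeta\times_SX^\circ$ to $e\times_SX^\circ$, so (7) gives $M\cong p_2^*\Lambda$.

Now $\iota^*\Psi G=Rp_{2*}(p_1^*G\otimes P^{-1})\otimes\lambda[1]$, computed on $Y$. Pulling back by $h$ gives, functorially in $G$,
$$\alpha^*\iota^*\Psi G\cong\Lambda^{-1}\otimes\iota^*\Psi g^*G.$$
Substitute $G=\Phi E$. ∎

*Proof of Theorem A.* By (6) and Lemma 4, $T_g$ preserves $\mathrm{Per}$, and $N'=T_gN$ is a local projective generator. Lemma 5 gives $\iota^*N'\cong\Lambda\otimes\alpha^*\iota^*N$. This isomorphism of vector bundles extends to $U$, since $U\setminus X^\circ$ has codimension at least two.

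By Lemma 3, $\rho_*N'^\vee\cong M_g^\vee$ and $\rho_*\mathcal End\,N'\cong\alpha^*\mathcal A$. By (V1), $N'^\vee$ is $\rho^*(M_g^\vee)$ modulo torsion. Hence $N'\cong N_g$.

Let $T'$ be the functor on the right of (1). By (V2), applied to $N$ and to $N_g$, it is an autoequivalence preserving $\mathrm{Per}$. Over $U$ it is
$$E\mapsto\alpha^*(N^\vee\otimes E)\otimes_{\mathcal End(\alpha^*N)}(\alpha^*N\otimes\Lambda)\cong\Lambda\otimes\alpha^*E.$$
For any autoequivalence $T''$ with these two properties, Lemmas 4 and 5 give $T_g^{-1}T''\cong\mathrm{id}$. This proves parts 1 and 2.

For part 3, note that $\Lambda=T_g\mathcal O_X$ is a local projective. So $T_g\rho^*V$ and $\Lambda\otimes\rho^*\alpha^*V$ are both local projectives. They agree on $X^\circ$, so they are isomorphic by Lemma 3. ∎

The theorem applies to all spectral data, including those whose spectral cover meets the contracted components. Here is the precise statement.

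**Corollary 6.** The functor $V\mapsto R\rho_*(N^\vee\otimes\Psi V)$ is an equivalence between the following two categories:

- vector bundles on $X$ whose restrictions to all fibres lie in $\mathcal S$;
- coherent $\mathcal A$-modules that are flat over $S$ and have support finite over $S$.

It takes $g^*$ to the Morita equivalence
$$\mathcal F\mapsto\alpha^*\mathcal F\otimes_{\alpha^*\mathcal A}\rho_*(N^\vee\otimes N_g).$$

*Proof.* The functor commutes with derived tensor product by the pullback of $\mathcal O_s$, for each $s\in S$. A bounded complex whose derived fibres over $S$ are all sheaves is an $S$-flat sheaf [Hu, Lemma 3.31]. An $S$-flat sheaf on $X$ with pure one-dimensional fibres has full depth, so it is locally free. The equivalence now follows from Proposition 2. The last statement follows from (1) and the projection formula. ∎

## 5. Proof of Theorem B

Fix $x\in X$. Put $y=g(x)$, and let $F=X_s$ be the fibre containing $y$. By (4) and (5),
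$$T_g^{-1}\mathcal O_x\cong\Psi(J_y(-\eta))\cong\big[\mathcal O_F\xrightarrow{\ \sigma\ }J_y(e-\eta)\big],$$
where $\sigma\ne0$ and the complex lies in degrees $-1,0$.

Let $b_i(x)$ be the rank of the degree $i$ term in the minimal free complex representing $T_gV$ at $x$. Then
$$b_i(x)=\dim\operatorname{Hom}(T_gV,\mathcal O_x[-i])=\dim\operatorname{Hom}(V,T_g^{-1}\mathcal O_x[-i]).$$
Since $F$ is a curve, $b_i(x)=0$ for $|i|>1$, and
$$b_1(x)=\dim\operatorname{Hom}(V,\ker\sigma),\qquad b_{-1}(x)=h^1(V^\vee\otimes\operatorname{coker}\sigma). \tag{8}$$

By Theorem A, $T_gV$ is a vector bundle on $U$. The sheaf $\mathcal H^{-1}(T_gV)$ is locally a subsheaf of a free sheaf and vanishes on $U$, so it is zero. This proves the first assertion. It also shows that $T_gV$ is a sheaf exactly when $b_1\equiv0$, and a vector bundle exactly when $b_1\equiv b_{-1}\equiv0$. We now compute (8).

**Case $s\notin\Sigma$.** Here $\mathcal O_F(e-\eta)$ has degree zero on every component. Suppose $\ker\sigma\ne0$. By Lemma 1, $\chi(\operatorname{im}\sigma)>0$, and then by Lemma 1 again $\sigma$ is surjective. This is impossible: the source and target have the same length at each generic point of $F$, while $\ker\sigma$ is one-dimensional. So $\sigma$ is injective, with zero-dimensional cokernel. Hence $b_1(x)=b_{-1}(x)=0$.

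**Case $s\in\Sigma$.** Put $Z=Z_s$ and $w=\rho(Z)$. The functor $R^1\rho_*$ is right exact. So for any vector bundle $V'$, we have $H^1(Z,V')=0$ if and only if $(R^1\rho_*V')_w=0$.

Suppose $H^1(Z,V)=0$. Then the image of any map $V\to\ker\sigma$ has vanishing $H^1$, so it is zero by (2). Hence $b_1(x)=0$.

Suppose $H^1(Z,V^\vee(-\eta))=0$. The sheaf $V^\vee\otimes\operatorname{coker}\sigma$ is a quotient of $V^\vee\otimes J_y(e-\eta)$. By (4), the latter is an extension of a zero-dimensional sheaf by $V^\vee(e-\eta)|_F$. Since $e$ misses $Z$, all these sheaves have vanishing $R^1\rho_*$. The support of $\operatorname{coker}\sigma$ has finite image in $W$, so $b_{-1}(x)=0$.

For the converses, take any $y\in F\cap X^\circ$. Then $J_y=\mathcal O_F(y)$, and $\sigma|_Z$ is a section of $\mathcal O_Z(-\eta)$. The section $\eta$ meets $Z$ at a smooth point, and $H^0(\mathcal O_Z)=\mathbb C$. So $\sigma|_Z=0$. Consequently
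$$\omega_Z=\mathcal Hom_F(\mathcal O_Z,\mathcal O_F)\subset\ker\sigma,\qquad\operatorname{coker}\sigma\twoheadrightarrow\mathcal O_Z(-\eta).$$
By (8) and duality on $Z$, for every $x$ on the curve $g^{-1}(F\cap X^\circ)$,
$$b_1(x)\ge h^1(Z,V),\qquad b_{-1}(x)\ge h^1(Z,V^\vee(-\eta)). \tag{9}$$

Thus $b_1\equiv0$ is equivalent to (I), and $b_{-1}\equiv0$ is equivalent to (II). This proves parts 1 and 2.

Now let $X$ be a surface. If (II) holds, then $\mathcal H^0(T_gV)$ is locally the kernel of a map of free sheaves, so it is locally free.

If (II) fails, then (9) gives $b_{-1}>0$ along a curve. At a general point $x$ of this curve, $\mathcal H^1(T_gV)$ has projective dimension at most one. If $\mathcal H^0(T_gV)$ were torsion-free, it would be free at such a point, and then $b_{-1}(x)=0$. This contradiction proves part 3.

Part 4 follows by applying the next lemma to $L$ and to $L^{-1}(-\eta)$.

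**Lemma 7.** Let $X$ be a surface, $Z=Z_s$, and $L$ a line bundle. Then $H^1(Z,L)=0$ if and only if $L\cdot\beta\ge-1$ for all positive roots $\beta$ of $Z$.

*Proof.* The scheme $Z$ is the fundamental cycle, that is, the highest root. So $\mathcal O_\beta$ is a quotient of $\mathcal O_Z$. If $H^1(Z,L)=0$, then $L\cdot\beta+1=\chi(L|_\beta)\ge0$.

For the converse, we prove $(R^1\rho_*L)_w=0$ by induction on the number of positive roots with $L\cdot\beta=-1$. If there are none, $L$ is nef on $Z$, and relative Kawamata–Viehweg vanishing applies.

Otherwise $L\cdot C_i=-1$ for some $i$, so $R\rho_*L(-C_i)\cong R\rho_*L$. We have $L(-C_i)\cdot\beta=L\cdot s_i\beta$. The reflection $s_i$ negates $C_i$ and permutes the other positive roots. So $L(-C_i)$ satisfies the same inequalities, with one fewer equality. ∎

## 6. Proof of Theorem C

### 6.1. The orbifold formula

We recall the McKay equivalence [KV] in the form we need. Let $q:\mathfrak W\to W$ be the coarse moduli map. The bundle $N|_U$ extends uniquely to a vector bundle $\mathcal N$ on the smooth two-dimensional stack $\mathfrak W$. By Lemma 3, $q_*\mathcal End\,\mathcal N=\mathcal A$.

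Let $w$ be a singular point of $W$, with stabilizer $\Gamma\subset SL_2$ and $n$ exceptional curves. The completion of $\mathcal A$ at $w$ is $(\mathbb C[[z_1,z_2]]\otimes\operatorname{End}\mathcal N_w)^\Gamma$. Its quotient by the radical is $\operatorname{End}_\Gamma\mathcal N_w$. By (V3) it has $n+1$ simple modules. The group $\Gamma$ has exactly $n+1$ irreducible representations, so all of them occur in the fibre $\mathcal N_w$.

Hence $\mathcal N$ is a projective generator of $\operatorname{Coh}\mathfrak W$ locally over $W$, and
$$q_*(\mathcal N^\vee\otimes-):\operatorname{Coh}\mathfrak W\to\operatorname{Coh}\mathcal A$$
is an equivalence. Combined with (V2), this gives the McKay equivalence. It identifies $\mathrm{Per}$ with $\operatorname{Coh}\mathfrak W$ and is the identity over $U$.

The functor $\Lambda_{\mathfrak W}\otimes\alpha^*(-)$ preserves $\operatorname{Coh}\mathfrak W$ and restricts to $\Lambda\otimes\alpha^*(-)$ on $U$. So part 1 follows from the uniqueness in Theorem A.

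### 6.2. The formula in spherical twists

Fix $Z=Z_s$ and put $Q_i=\mathcal O_{C_i}(-1)$. The twist is
$$\Theta_iE=\operatorname{Cone}\big(R\operatorname{Hom}(Q_i,E)\otimes Q_i\to E\big).$$
By [ST], the $\Theta_i$ are autoequivalences satisfying the braid relations. So each element $v$ of the Weyl group has a functor $\Theta_v$, defined using any reduced word.

We also have $\Theta_mQ_i\cong Q_i$ if $C_i$ and $C_m$ are disjoint. If $C_i\cdot C_m=1$, then $\Theta_i\Theta_mQ_i\cong Q_m$, because $\Theta_mQ_i$ and $\Theta_i^{-1}Q_m$ are both the non-split extension of $Q_m$ by $Q_i$. The next lemma follows by the standard reduction to rank two.

**Lemma 8.** If $v(C_i)=C_k$, then $\Theta_vQ_i\cong Q_k$.

*Proof.* We use induction on the length of $v$. If $v\ne1$, choose $m$ with $v(C_m)<0$; then $m\ne i$. Write $v=v'v''$, with $v''\in\langle s_i,s_m\rangle$ and $v'$ of minimal length in its coset. The lengths add, $v''\ne1$, and $v'(C_i)$ and $v'(C_m)$ are positive.

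Since $v'(v''C_i)$ is a simple root, $v''C_i$ must be $C_i$ or $C_m$. So $v''=s_m$ if the two curves are disjoint, and $v''=s_is_m$ if they meet. The assertion holds for $v''$ by the identities above, and for $v'$ by induction. ∎

Twists do not change the restriction of an object to $U$, and $\alpha^*$ preserves $\mathrm{Per}$. By Lemma 4 and Theorem A, it therefore suffices to show that $\Lambda\otimes\Theta^{-1}(-)$ takes $\mathrm{Per}_{\rm fl}$ onto itself.

This is clear for objects supported in $U$, or on a curve $Z_s$ that misses $\zeta$. So let $\zeta$ meet the component $C_j$ of $Z$. Put
$$v=w_0w_J,\qquad R=\Lambda\otimes\Theta_v^{-1}(-).$$
Let $\mathrm{Per}_Z$ be the category of perverse sheaves supported on $Z$. We must prove $R(\mathrm{Per}_Z)=\mathrm{Per}_Z$. We use three observations.

**(a) For $k\ne j$, the object $Q_k$ lies in $R(\mathrm{Per}_Z)$.** The root $v(C_k)$ is simple, and $\Lambda\cdot C_k=0$. So this follows from Lemma 8.

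**(b) We have $R\mathcal O_X\cong\Lambda$ and $RL\cong\mathcal O_X$, where $L=v(\Lambda^{-1})$.** Here the Weyl group acts on $\operatorname{Pic}X$ by $s_i(D)=D+(D\cdot C_i)C_i$.

Let $L'$ be a line bundle. If $L'\cdot C_i=0$, then $\Theta_iL'=L'$. If $L'\cdot C_i=1$, then $\Theta_iL'$ is the non-split extension $L'(C_i)$ of $Q_i$ by $L'$. In both cases $\Theta_iL'=s_i(L')$. In particular $\Theta_v\mathcal O_X=\mathcal O_X$.

Since $\zeta$ is a section, $C_j$ has multiplicity one in $Z$. So $\Lambda^{-1}\cdot\beta=\zeta\cdot\beta\in\{0,1\}$ for every positive root $\beta$. Apply the twists of a reduced word $v=s_{i_1}\cdots s_{i_l}$ to $\Lambda^{-1}$, one at a time. The degrees encountered are $\Lambda^{-1}\cdot s_{i_l}\cdots s_{i_{p+1}}(C_{i_p})$. These roots are positive, so each degree is $0$ or $1$. Hence $\Theta_v\Lambda^{-1}=L$, which proves (b).

**(c) If $L'\in\{\mathcal O_X,\Lambda,L\}$ and $Q\in\mathrm{Per}_Z$, then $R\operatorname{Hom}(L',Q)$ lies in degree zero.** The element $w_J$ fixes $\Lambda$, so $L\cdot\beta=\zeta\cdot w_0\beta$. Thus all three bundles have degree $0$ or $-1$ on every positive root.

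It suffices to check the simple objects. For $Q_i$, the complex is the cohomology of $\mathcal O_{\mathbb P^1}(-1)$ or $\mathcal O_{\mathbb P^1}$. For $\omega_Z[1]$, it is $R\Gamma(Z,L')^\vee$, which lies in degree zero by Lemma 7.

Now take $Q\in\mathrm{Per}_Z$ and put $E=RQ$. Let $E^m$ be the perverse cohomology objects of $E$. By (b) and (c), for $m\ne0$,
$$\operatorname{Hom}(\mathcal O_X\oplus\Lambda,E^m)=\operatorname{Hom}(\mathcal O_X\oplus\Lambda,E[m])=\operatorname{Hom}(L\oplus\mathcal O_X,Q[m])=0.$$
The functor $\operatorname{Hom}(\mathcal O_X\oplus\Lambda,-)$ is exact on $\mathrm{Per}_Z$, and it is non-zero on $\omega_Z[1]$ and on $Q_j$. So for $m\neq0$, every composition factor of $E^m$ is a $Q_k$ with $k\ne j$.

If the top non-zero $E^m$ had $m>0$, there would be a non-zero map $E\to Q_k[-m]$ with $k\ne j$. If the bottom one had $m<0$, there would be a non-zero map $Q_k[-m]\to E$ with $k\neq j$. By (a), either map would give a non-zero negative Ext group between two objects of $\mathrm{Per}_Z$. This is impossible, so $E\in\mathrm{Per}_Z$.

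Thus $R(\mathrm{Per}_Z)\subset\mathrm{Per}_Z$. Both are hearts of bounded t-structures on the category of complexes supported on $Z$, so they are equal. This proves Theorem C. ∎

## 7. Proof of Corollary D

For the surfaces of [DOPW] we have $\lambda=\mathcal O_{\mathbb P^1}(1)$, $\zeta\cdot e=0$ and $\zeta\cdot o_i=1$. So $\Lambda=\mathcal O(e-\zeta+f)$, and Theorem C gives
$$T_\tau\cong\Lambda\otimes\Theta_{o_1}^{-1}\Theta_{o_2}^{-1}\alpha^*(-).$$
The curves $o_1,o_2$ are disjoint, so we can treat them separately. Let $C=o_i$, $L'=\alpha^*L$ and $d=d_i$. The inverse twist lies in a triangle
$$\Theta_C^{-1}L'\to L'\to R\Gamma(\mathcal O_C(-d-1))^\vee\otimes\mathcal O_C(-1).$$

If $d\ge0$, the last term is $\mathcal O_C(-1)^{\oplus d}[1]$. So $\Theta_C^{-1}L'$ is a sheaf, and it is an extension of $L'$ by $\mathcal O_C(-1)^{\oplus d}$.

If $d<0$, the last term is the sheaf $\mathcal O_C(-1)^{\oplus(-d)}$. The map to it is restriction to $C$, followed by the first arrow in the standard exact sequence
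$$0\to\mathcal O_C(d)\to\mathcal O_C(-1)^{\oplus(-d)}\to\mathcal O_C^{\oplus(-d-1)}\to0.$$
So $\Theta_C^{-1}L'$ has $\mathcal H^0=L'(-C)$ and $\mathcal H^1=\mathcal O_C^{\oplus(-d-1)}$.

Tensoring with $\Lambda$, which has degree $-1$ on $C$, gives the stated formulas. ∎

## References

- [AGK] L. B. Anderson, X. Gao, M. Karkheiran, *Extending the geometry of heterotic spectral cover constructions*, arXiv:1912.00971.
- [Ar] H. Arai, *Half-spherical twists on derived categories of coherent sheaves*, arXiv:2302.12501.
- [Br] T. Bridgeland, *Flops and derived categories*, Invent. Math. 147 (2002).
- [DOPW] R. Donagi, B. Ovrut, T. Pantev, D. Waldram, *Spectral involutions on rational elliptic surfaces*, arXiv:math/0008011.
- [DOPW2] R. Donagi, B. Ovrut, T. Pantev, D. Waldram, *Standard-model bundles*, arXiv:math/0008010.
- [HLS] D. Hernández Ruipérez, A. C. López Martín, F. Sancho de Salas, *Relative integral functors for singular fibrations and singular partners*, arXiv:math/0610319.
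- [Hu] D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.
- [KV] M. Kapranov, E. Vasserot, *Kleinian singularities, derived categories and Hall algebras*, Math. Ann. 316 (2000).
- [Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
- [LST] A. C. López Martín, D. Sánchez Gómez, C. Tejero Prieto, *Relative Fourier–Mukai transforms for Weierstrass fibrations, abelian schemes and Fano fibrations*, arXiv:1011.1890.
- [Ma] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press, 2003.
- [Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).
- [ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001), arXiv:math/0001043.
- [Ue] H. Uehara, *Autoequivalences of derived categories of elliptic surfaces with non-zero Kodaira dimension*, arXiv:1501.06657.
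- [VdB] M. Van den Bergh, *Three-dimensional flops and non-commutative rings*, Duke Math. J. 122 (2004), arXiv:math/0207170.
- [Yo] K. Yoshioka, *Perverse coherent sheaves and Fourier–Mukai transforms on surfaces I, II*, Kyoto J. Math. 53 (2013) and 55 (2015).
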